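# A short proof for the cycle and block structure of sparse random planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P(n,m)$ be the uniform random planar graph with $n$ labelled vertices and $m=n/2+o(n)$ edges. We give a short proof of the theorem of Kang and Missethan on its longest and shortest cycles. The main step is a switching that moves a single edge. It replaces their analysis of loops in random cubic planar multigraphs, and the remaining estimates follow from one product formula. We also give a short proof of their theorem on the blocks of $P(n,m)$.

## 1. Introduction and results

### 1.1. Motivation

Erdős and Rényi [2] discovered that the uniform random graph $G(n,m)$, with vertex set $[n]$ and $m$ edges, undergoes a phase transition at $m\sim n/2$. Its cycles near this point are well understood. For a graph $H$, write $g(H)$ and $c(H)$ for the lengths of its shortest and longest cycle, $L_1(H)$ for its largest component, and $R(H)=H\setminus L_1(H)$. Our asymptotic notation is explained in Section 2.2.

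**Theorem 1.1** ([8, 9, 10, 11]). *Let $G=G(n,m)$, where $m=n/2+s$ and $s=o(n)$.*

- (a) *If $s^3n^{-2}\to-\infty$, then whp $L_1(G)$ is a tree, and $c(R(G))=\Theta_p(n/|s|)$.*
- (b) *If $s=O(n^{2/3})$, then $c(R(G))=\Theta_p(n^{1/3})$, and the probability that $L_1(G)$ is a tree stays away from $0$ and $1$. Given that $L_1(G)$ has a cycle, $g(L_1(G))$ and $c(L_1(G))$ are $\Theta_p(n^{1/3})$.*

The random planar graph $P(n,m)$ is chosen uniformly from the class $\mathcal P(n,m)$ of planar graphs on $[n]$ with $m$ edges. It behaves differently from $G(n,m)$ once $s\gg n^{2/3}$. Its components in this range were described in [4, 6], and its cycles and blocks by Kang and Missethan [5]. Our aim is to reach the results of [5] by a shorter route.

### 1.2. Main results

Throughout, $m=n/2+s$ with $s=o(n)$, and $P=P(n,m)$, $L_1=L_1(P)$, $R=R(P)$. The main theorem is [5, Theorem 1.4].

**Theorem 1.2.**

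- (a) *If $s^3n^{-2}\to-\infty$, then whp $L_1$ is a tree, and $c(R)=\Theta_p(n/|s|)$.*
- (b) *If $s=O(n^{2/3})$, then $c(R)=\Theta_p(n^{1/3})$, and the probability that $L_1$ is a tree stays away from $0$ and $1$. Given that $L_1$ has a cycle, $g(L_1)$ and $c(L_1)$ are $\Theta_p(n^{1/3})$.*
- (c) *If $s^3n^{-2}\to\infty$, then $g(L_1)=\Theta_p(n/s)$ and $c(R)=\Theta_p(n^{1/3})$. Moreover, whp*
$$c(L_1)=\Omega\big(n^{1/3}\log(sn^{-2/3})\big)\quad\text{and}\quad c(L_1)=O(sn^{-1/3}).$$
*In particular, whp every longest cycle of $P$ lies in $L_1$.*

The lower bound on $c(L_1)$ is slightly stronger than in [5], where it is stated with $\Omega_p$.

The second result is [5, Theorem 1.5]. A *block* is a maximal 2-connected subgraph; bridges do not count as blocks. Let $b_i(H)$ be the order of the $i$-th largest block of $H$.

**Theorem 1.3.** *If $s^3n^{-2}\to\infty$, then $b_1(P)=\Theta_p(sn^{-1/3})$ and $b_i(P)=\Theta_p(s^{2/3}n^{-1/9})$ for each fixed $i\ge2$. Moreover, whp $L_1$ has $\Theta(sn^{-2/3})$ blocks.*

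### 1.3. Related work

The proof of Theorem 1.2(c) in [5] transfers the problem to weighted cubic planar multigraphs. It uses their asymptotic enumeration and a second moment computation to find linearly many loops. It then controls the lengths of the subdivided loops by tail bounds and negative dependence in a Pólya urn.

We keep two ideas from that proof. One is to compare $R$ with a critical random graph. The other is to view the core as a random subdivision of the kernel, which goes back to work on $G(n,m)$; see [7, 10]. Double counting by adding a bridge is a standard tool for random planar graphs, due to McDiarmid, Steger, and Welsh [12]. For Theorem 1.3 we split the kernel at a bridge, which reverses the bridge insertion of [5].

### 1.4. Key techniques

The new idea is to obtain short cycles in $L_1$ from short cycles in $R$, by a switching on $P$ itself. As a result, our proof of Theorem 1.2 needs no information about loops, no enumeration of cubic multigraphs, and no urn. The only facts about $P$ that it quotes are the sizes of $L_1$, its core, and its kernel. These come from [6] and are also the starting point of [5].

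For Theorem 1.3, one inequality, obtained by deleting one side of a bridge, replaces both second moment computations of [5] and the induction on $i$.

### 1.5. Outline of the paper

Section 2 contains notation and the quoted results, and Section 3 the strategy. The lemmas are stated in Sections 4–6. We derive the theorems in Section 7, prove the lemmas in Section 8, and close with remarks in Section 9. The entire proof of Theorem 1.2 is in Sections 7.1 and 8.1–8.4.

## 2. Preliminaries

### 2.1. Core and kernel

We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$. Ties for the largest component are broken by the smallest label. For a forest, $c(H)=0$ and $g(H)=\infty$.

A component is *complex* if it has at least two cycles. Its *core* is its maximal subgraph of minimum degree at least two. The core splits into *threads*: paths, possibly closed, whose inner vertices have degree two in the core and whose ends have degree at least three. Replacing each thread by an edge gives the *kernel*, a connected multigraph of minimum degree at least three. A graph without complex components is planar.

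### 2.2. Asymptotic notation

An event holds *whp* if its probability tends to one. We write $X=O_p(f)$ if whp $X\le hf$ for every $h=h(n)\to\infty$, and $X=\Omega_p(f)$ if whp $X\ge f/h$ for every such $h$. If both hold, then $X=\Theta_p(f)$. It suffices to check slowly growing $h$.

A limit statement that holds along every sequence of parameters in a given range holds uniformly in that range, as one sees by taking the worst parameters for each $n$. We use this freely when conditioning.

### 2.3. Known results

**Theorem 2.1** ([1, 11]).

- (a) *For every $M>0$ there are $A,\eta>0$ such that the following holds for large $n$ and all $m\le n/2+Mn^{2/3}$. With probability at least $\eta$, every component of $G(n,m)$ is non-complex and has fewer than $An^{2/3}$ vertices.*
- (b) *If $s=O(n^{2/3})$ and $A>0$ is fixed, then the expected number of tree components of $G(n,m)$ with order in $[An^{2/3},2An^{2/3}]$ is $\Theta(1)$. The same holds for unicyclic components.*

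Part (a) combines two standard facts: the largest component has order $O_p(n^{2/3})$, and with probability bounded away from zero there is no complex component.

**Theorem 2.2** ([6, Theorems 1.4 and 5.4, Corollaries 5.3 and 5.5]). *Let $s^3n^{-2}\to\infty$.*

- (a) *We have $v(L_1)=2s+O_p(n^{2/3})$.*
- (b) *Whp $L_1$ is complex, its core has $\Theta(sn^{-1/3})$ vertices, and its kernel has $\Theta(sn^{-2/3})$ edges.*
- (c) *Whp the kernel of $L_1$ is cubic. The cores of the complex components of $R$ have $O_p(n^{1/3})$ vertices in total.*

Passing to the kernel preserves the difference between the numbers of edges and vertices. So (b) gives whp
$$0\le e(L_1)-v(L_1)=O(sn^{-2/3})=o(n^{1/3}).\tag{1}$$
Part (c) is used only for Theorem 1.3.

## 3. Proof strategy

The main case is $s\gg n^{2/3}$. Here $R$ resembles a critical random graph, so it has cycles of any prescribed order of magnitude $y$ with $1\ll y\ll n^{1/3}$. There are $\Omega(nys)$ ways to move an edge of $R$ so that it joins such a cycle to $L_1$. If $L_1$ had no short cycle before, then the new edge can be recognised, and there are at most $n^2$ ways to move it back. Thus $L_1$ lacks a short cycle with probability $O(n/(ys))+o(1)$. This gives $g(L_1)=O_p(n/s)$.

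For the lower bounds, we show that the thread lengths are essentially a uniform random composition. Every cycle contains a thread, and more than a third of the threads lie on cycles. It therefore suffices to estimate the smallest and largest parts of a composition.

## 4. Cycles outside the largest component

**Lemma 4.1.** *Let $s^3n^{-2}\to\infty$. Then $c(R)=\Theta_p(n^{1/3})$. Furthermore, if $1\ll x\ll n^{1/3}$ and $h\to\infty$, then whp $R$ has a cycle with length in $[x/h,hx]$.*

The switching gives the following non-asymptotic bound.

**Lemma 4.2.** *Let $s>0$ and $0<y\le z$. With probability at most $2n/(ys)$, all of the following hold:*
$$g(L_1)>z,\qquad v(L_1)\ge s,\qquad e(R)\ge n/4+z,\qquad R\text{ has a cycle with length in }[y,z].$$

## 5. Random core

A *composition* of $k$ into $t$ parts is a vector of $t$ non-negative integers with sum $k$.

**Lemma 5.1.** *Let $k\ge t\ge2$ and $\mu=k/t$, and let $X$ be a uniform composition of $k$ into $t$ parts.*

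- (a) *For every integer $x\ge1$, we have $\mathbb P[\min_iX_i<x]\le t^2x/k$.*
- (b) *If $t\to\infty$ and $I\subseteq[t]$ has $|I|\ge t/3$, then whp $\max_{i\in I}X_i\ge\lfloor\frac14\mu\log t\rfloor$.*
- (c) *For $I\subseteq[t]$, the sum $\sum_{i\in I}X_i$ has mean $\mu|I|$ and variance $O(\mu^2|I|)$.*

Suppose that $L_1$ is complex. Let $W$ be the vertex set of its kernel, $t$ the number of its threads, and $k$ the total number of their inner vertices. Order and orient the threads uniformly at random. Let $K$ be the resulting list of $t$ ordered pairs of ends, and let $X_i$ be the number of inner vertices of the $i$-th thread.

**Lemma 5.2.** *Given $(W,t,k)$ with $k\ge t$, the pair $(K,X)$ is within total variation distance $2t^2/k$ of an independent pair with the following marginals:*

- *$K$ is uniform among the lists describing a connected planar multigraph on $W$ of minimum degree at least three;*
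- *$X$ is a uniform composition of $k$ into $t$ parts.*

## 6. Block structure

This section is needed only for Theorem 1.3. The *weight* of a multigraph is its compensation factor [3]: a factor $1/2$ for each loop and a factor $1/r!$ for each edge or loop of multiplicity $r$. The number of lists describing a multigraph with $t$ edges is $2^tt!$ times its weight.

Let $K_N$ be a connected cubic planar multigraph on $[2N]$, chosen with probability proportional to its weight. Let $(2N)!\,a_N$ be the total weight of these multigraphs. Kang and Łuczak [4, Theorem 1] proved that there are constants $\kappa,\gamma>0$ with
$$a_N=(1+o(1))\,\kappa N^{-7/2}\gamma^N.\tag{2}$$

In a multigraph of maximum degree three, the blocks are the components with at least one edge that remain after all bridges are deleted. In particular, blocks are vertex-disjoint, and a vertex with a loop is a block.

**Lemma 6.1.** *We have $b_1(K_N)=\Theta_p(N)$ and $b_i(K_N)=\Theta_p(N^{2/3})$ for each fixed $i\ge2$. Whp $K_N$ has $\Theta(N)$ blocks.*

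## 7. Proofs of main results

### 7.1. Proof of Theorem 1.2

**Parts (a) and (b).** The graph $P$ is $G=G(n,m)$ conditioned on planarity. By Theorem 2.1(a), this event has probability bounded away from zero. Hence the whp and $\Theta_p$ statements of Theorem 1.1 pass to $P$. It remains to show in (b) that $L_1$ is a tree, and that it is unicyclic, each with probability $\Omega(1)$.

Choose $M$ with $|s|\le Mn^{2/3}$, and take $A,\eta$ from Theorem 2.1(a) applied with $2M$. Let $H$ be a tree with order in $[An^{2/3},2An^{2/3}]$. Given that $H$ is a component of $G$, the rest of $G$ is a uniform random graph with $n'\sim n$ vertices and at most $n'/2+s$ edges. So, with conditional probability at least $\eta$, the graph $G$ is planar and $L_1(G)=H$. These events are disjoint for different $H$, and by Theorem 2.1(b) their probabilities sum to $\Omega(1)$. The same argument applies to unicyclic $H$.

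**Part (c).** Lemma 4.1 gives $c(R)=\Theta_p(n^{1/3})$. All cycles of $L_1$ lie in its core, so Theorem 2.2(b) gives whp $c(L_1)=O(sn^{-1/3})$.

Let $h\to\infty$ so slowly that $x=h^2n/s=o(n^{1/3})$, and put $y=x/h$ and $z=hx$. By Theorem 2.2(a), (1), and Lemma 4.1, the last three conditions in Lemma 4.2 hold whp. Therefore
$$\mathbb P\big[g(L_1)>h^3n/s\big]\le 2/h+o(1),$$
and so $g(L_1)=O_p(n/s)$.

For the lower bounds, condition on $(W,t,k)$. By Theorem 2.2(b) and $|W|\le 2t/3$, we may assume that
$$t=\Theta(sn^{-2/3}),\qquad \mu=k/t=\Theta(n^{1/3}),\qquad t^2/k=\Theta(s/n)=o(1).\tag{3}$$
By Lemma 5.2, we may then treat $X$ as a uniform composition independent of $K$.

Every cycle of $L_1$ contains a whole thread, so $g(L_1)>\min_iX_i$. Lemma 5.1(a) with $x=\lceil n/(hs)\rceil$ shows that
$$\mathbb P\big[g(L_1)<n/(hs)\big]=O(1/h)+o(1).$$
Thus $g(L_1)=\Omega_p(n/s)$.

Let $I$ index the edges outside a spanning tree of $K$, chosen without looking at $X$. Then $|I|=t-|W|+1>t/3$, and each of the corresponding threads lies on a cycle. By Lemma 5.1(b) and (3), whp
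$$c(L_1)\ge\big\lfloor\tfrac14\mu\log t\big\rfloor=\Omega\big(n^{1/3}\log(sn^{-2/3})\big).$$
Since $sn^{-2/3}\to\infty$, whp this exceeds $c(R)$. ∎

### 7.2. Proof of Theorem 1.3

By Theorem 2.2, we may condition on $(W,t,k)$ satisfying (3) with $|W|=2N$ and $t=3N$. By Lemma 5.2, we may take the kernel to be $K_N$ and $X$ to be an independent uniform composition. The blocks of $L_1$ are the subdivided blocks of the kernel, so Lemma 6.1 gives their number.

A block $B$ of the kernel satisfies $v(B)\le e(B)\le\frac32v(B)$. After subdivision it has $v(B)+\sum_{i\in E(B)}X_i$ vertices. Given the kernel, Lemma 5.1(c) yields
$$\mathbb E\sum_B\Big(\sum_{i\in E(B)}X_i-\mu e(B)\Big)^2=O(\mu^2N).$$
So, simultaneously for all $B$, the subdivided block has $v(B)+\mu e(B)+O_p(\mu\sqrt N)$ vertices. As $\sqrt N=o(N^{2/3})$, Lemma 6.1 and (3) give
$$b_1(L_1)=\Theta_p(\mu N)=\Theta_p(sn^{-1/3}),\qquad b_i(L_1)=\Theta_p(\mu N^{2/3})=\Theta_p(s^{2/3}n^{-1/9})\quad(i\ge2).$$

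Each block of $R$ is a cycle or lies in the core of a complex component. By Lemma 4.1 and Theorem 2.2(c), the largest of them has $O_p(n^{1/3})$ vertices, and $n^{1/3}=o(\mu N^{2/3})$. ∎

## 8. Proofs of auxiliary results

### 8.1. Proof of Lemma 4.1

Fix $\delta>0$. By Theorem 2.2(a) and (1), there is an $M$ such that, for large $n$ and with probability at least $1-\delta$, the component $L_1$ is a graph $H$ with
$$|v(H)-2s|\le Mn^{2/3}\quad\text{and}\quad 0\le e(H)-v(H)\le n^{1/3}.$$
Fix such an $H$. Let $G'$ be the uniform random graph on the other $n'=n-v(H)\sim n$ vertices with $m'=m-e(H)$ edges. Then $m'=n'/2+O(n^{2/3})$.

Given $L_1=H$, the graph $R$ is $G'$ conditioned on $H\cup G'$ being planar with largest component $H$. Since $v(H)\gg n^{2/3}$, Theorem 2.1(a) shows that this event has probability $\Omega(1)$. As $\delta$ is arbitrary, it suffices to prove both claims for $G'$.

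The first claim follows from Theorem 1.1(b). For the second, keep a random set of $\lfloor n'/2-n'/x\rfloor$ edges of $G'$, which is possible because $n'/x\gg n^{2/3}$. The result is a uniform random graph, and by Theorem 1.1(a) its longest cycle has length $\Theta_p(x)$. ∎

### 8.2. Proof of Lemma 4.2

Let $\mathcal B\subseteq\mathcal P(n,m)$ be the set of graphs with the four properties. Call a cycle *short* if its length is at most $z$. For each $F\in\mathcal B$, fix a short cycle $C$ in $R(F)$ of length at least $y$. Choose an edge $f$ of $R(F)$ outside $C$, a vertex $u$ of $C$, and a vertex $w$ of $L_1(F)$. There are at least $nys/4$ choices. Put
$$F'=F-f+uw.$$
The new edge joins two components of $F-f$, so $F'\in\mathcal P(n,m)$.

We claim that $F'$ determines $(u,w)$. The component $Q$ of $F'$ containing $uw$ is its unique largest component. The edge $uw$ is a bridge of $Q$ with two properties:

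- $u$ lies on a short cycle;
- the side $H$ containing $w$ has at least $v(Q)/2$ vertices and no short cycle.

Suppose that $u'w'$, with side $H'$, is a bridge of $Q$ with the same properties. No cycle uses a bridge, so neither $u$ nor $u'$ lies in $H\cup H'$. In view of their orders, $H$ and $H'$ must therefore intersect. As $H$ is connected and avoids $u'$, it lies on one side of $u'w'$, and hence $H\subseteq H'$. By symmetry $H=H'$. Only one edge leaves $H$, which proves the claim.

Thus $(F,f,u,w)\mapsto(F',f)$ is injective, and
$$|\mathcal B|\cdot\frac{nys}{4}\le|\mathcal P(n,m)|\cdot\frac{n^2}{2}.\qquad∎$$

### 8.3. Proof of Lemma 5.1

For an integer $0\le x\le k$, subtracting $x$ from the first part gives
$$q(x):=\mathbb P[X_1\ge x]=\binom{k-x+t-1}{t-1}\Big/\binom{k+t-1}{t-1}=\prod_{j=1}^{t-1}\Big(1-\frac{x}{k+j}\Big).$$

(a) We have $1-q(x)\le tx/k$, and a union bound applies. The case $x>k$ is trivial.

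(b) Let $x=\lfloor\frac14\mu\log t\rfloor\le k/2$. Then $q(x)\ge e^{-2xt/k}\ge t^{-1/2}$. For $i\ne j$, subtracting $x$ from both parts gives
$$\mathbb P[X_i\ge x,\ X_j\ge x]=q(2x)\le q(x)^2.$$
So the number of $i\in I$ with $X_i\ge x$ has mean at least $\sqrt t/3$ and variance at most its mean. By Chebyshev's inequality it is positive whp.

(c) The product formula gives $q(x)\le e^{-x/(4\mu)}$, so $\mathbb E[X_1^2]=O(\mu^2)$. The parts are exchangeable and have a constant sum. Hence they have mean $\mu$ and non-positive covariances. ∎

### 8.4. Proof of Lemma 5.2

The $t$ threads can always be ordered and oriented in exactly $2^tt!$ ways. So, given $(W,t,k)$, the graph with its ordered and oriented threads is uniformly distributed. Condition further on all edges of $P$ outside the core of $L_1$, and on the word obtained by reading the $k$ inner vertices thread by thread.

Take any list $K$ and composition $X$ as in the statement. Cut the word into pieces of lengths $X_1,\dots,X_t$, and insert the $i$-th piece into the $i$-th edge of $K$. Together with the fixed edges, this gives a planar multigraph with $m$ edges whose components have the same vertex sets as before. The construction is a bijection between the pairs $(K,X)$ with a simple result and the outcomes compatible with the conditioning.

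Hence $(K,X)$ is uniform on these pairs. They include all pairs with $\min_iX_i\ge2$, which by Lemma 5.1(a) form a proportion at least $1-2t^2/k$ of all pairs. ∎

### 8.5. Proof of Lemma 6.1

**Branches.** A *branch of size $j$* is a connected planar multigraph on $2j+1$ vertices in which one vertex, the *root*, has degree two and all others have degree three. The two sides of a bridge of $K_N$ are branches whose sizes sum to $N-1$; we call them branches of $K_N$. Conversely, joining the roots of two branches gives a connected cubic planar multigraph, and the weights multiply.

Let $(2j+1)!\,\beta_j$ be the total weight of the branches on $[2j+1]$. Then $\beta_0=1/2$. Subdividing an edge of multiplicity $r$ multiplies the weight by $r$. So for $j\ge1$ we have $\beta_j=3ja_j$, and a weighted random branch of size $j$ is $K_j$ with a uniformly chosen edge subdivided.

Let $\mathcal F$ be a family of branches closed under relabelling, and let $\varphi_j$ be its contribution to $\beta_j$. The number $Z_N$ of branches of $K_N$ that lie in $\mathcal F$ satisfies
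$$\mathbb E[Z_N]=\sum_j\varphi_j\,\beta_{N-1-j}/a_N.\tag{4}$$
Call a branch *light* if it has at most $N$ vertices. By (2) and (4), the expected number of light branches of size $j$ is
$$\Theta\big(N(j+1)^{-5/2}\big),\qquad\text{uniformly for }2j+1\le N.\tag{5}$$

**The largest block.** Contracting the blocks of $K_N$ gives a tree. Weight each node by the number of vertices it represents, and take a centroid. This is a block or a single vertex $B$ such that all branches hanging from $B$ are light. At most three of them hang from each vertex of $B$.

Fix $J\ge1$. By (5), the expected number of vertices in light branches of size at least $J$ is $O(NJ^{-1/2})$. With probability $1-O(J^{-1/2})$ there are at most $N$ such vertices. In that case the other vertices lie in $B$ or in hanging branches of size less than $J$, so $N\le(1+6J)\,v(B)$. Hence $b_1(K_N)=\Theta_p(N)$.

Every other block lies in a light branch. By (5), the expected number of light branches of size at least $J$ is $O(NJ^{-3/2})$, for any $J=J(N)\ge1$. Hence $b_2(K_N)=O_p(N^{2/3})$.

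**Concentration.** Suppose that the largest size in $\mathcal F=\mathcal F(N)$ is $o(N)$, that no two branches of $K_N$ in $\mathcal F$ can be properly nested, and that $\mathbb E[Z_N]\to\infty$. We claim that whp $Z_N=(1+o(1))\,\mathbb E[Z_N]$.

Two branches of $K_N$ are nested, are disjoint, or together cover all vertices. So those in $\mathcal F$ are pairwise disjoint. Delete one of them, say of size $j$, and suppress the vertex to which it was attached. The other $Z_N-1$ remain branches. Moreover, under the weighting of pairs in (4), the remaining multigraph is distributed as $K_{N-1-j}$. Keeping the family $\mathcal F$ fixed, we obtain
$$\mathbb E[Z_N^2]\le\sum_j\frac{\varphi_j\,\beta_{N-1-j}}{a_N}\big(1+\mathbb E[Z_{N-1-j}]\big).$$
By (2) and (4), we have $\mathbb E[Z_{N'}]=(1+o(1))\,3N\sum_j\varphi_j\gamma^{-j-1}$ whenever $N'=N-o(N)$. Thus $\mathbb E[Z_N^2]\le(1+o(1))\,\mathbb E[Z_N]^2$, and Chebyshev's inequality proves the claim.

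**The number of blocks.** Apply the claim to the branches of size $0$. By (5), whp $K_N$ has $\Theta(N)$ loops, and each is a block. There are at most $2N$ blocks in total.

**The $i$-th largest block.** By the bound on $b_1$, there is a $\delta\in(0,1)$ such that, for large $j$, the multigraph $K_j$ has a block with more than $2\delta j$ vertices with probability at least $1/2$. A uniformly chosen edge of $K_j$ therefore lies in such a block with probability at least $\delta/3$.

Let $J=N^{2/3}/h$, where $h\to\infty$ slowly. Let $\mathcal F$ consist of the branches with size in $[J,(1+\delta)J]$ whose root lies in a block with more than $2\delta J$ vertices. Then $\varphi_j\ge\delta\beta_j/3$ in this range, so (5) gives $\mathbb E[Z_N]=\Omega(NJ^{-3/2})\to\infty$.

A branch of $K_N$ properly contained in another one misses the block at the root of the latter. Orders in $\mathcal F$ differ by at most $2\delta J$, so no two members can be properly nested. By the claim, whp $K_N$ has at least $i$ disjoint branches in $\mathcal F$. Hence whp $b_i(K_N)>2\delta N^{2/3}/h$. ∎

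## 9. Discussion

The proof of Theorem 1.2 uses only the following properties of the class of planar graphs, which is closed under relabelling:

- it is closed under deleting an edge and under adding an edge between two components;
- it contains all graphs without complex components, and membership depends only on the kernels of the complex components;
- parts (a) and (b) of Theorem 2.2 hold.

For any class with these properties the proof goes through, provided that in Lemma 5.2 we also condition on $R$ and allow exactly those lists that keep the graph in the class. The kernel-stable classes of [5, Section 4] have these properties. So the argument also gives the extension of Theorem 1.2 proved there, which covers series-parallel graphs and graphs on a fixed orientable surface.

Kang and Missethan conjecture that $c(L_1)=\Theta_p(sn^{-1/3})$ when $s^3n^{-2}\to\infty$. We do not address this conjecture here.
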